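# The constraint-free $t$-$J$ model leaves its physical sector in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large physical spin approach removes the constraint of no double occupancy from the $t$-$J$ model by giving each hole a pseudospin. It was conjectured that, for physically acceptable $J/t>0$, the extended Hamiltonian has a ground state of maximal, and hence physical, pseudospin. We disprove this conjecture on the square lattice. At small doping and small $J/t$, uniformly in the lattice size, the physical sector lies above the ground state by an energy proportional to the number of holes. Every ground state then has less than 84% of the maximal pseudospin. The proof rests on a Pauli inequality for a single species of holes, valid in an arbitrary quantum spin background. On the eight-site cluster the conjecture fails for all $J/t\le 0.4$.

---

The standard description of a doped copper-oxide plane is the Hamiltonian

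$$
H_{tJ}=-t\sum_{\langle x,y\rangle,\sigma}\mathcal P\,(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})\,\mathcal P+J\sum_{\langle x,y\rangle}\Big(\vec S_x\cdot\vec S_y-\tfrac14N_xN_y\Big),
$$

where $\mathcal P$ excludes double occupancy. We take $t>0$, $J\ge0$ and a periodic square lattice of even side, with $M$ sites, $N_h$ holes and doping $\delta=N_h/M$.

The projector is the main obstacle to an analytic treatment. Angelucci, Sorella and Poilblanc [1] traded it for a conservation law by embedding $H_{tJ}$ in a permutation model of Sutherland's type [2]. Each site carries a spinless fermion $f_x$, with $n_x=f_x^\dagger f_x$, and an isospin-$\frac12$ operator $\vec Q_x$. The isospin is the spin of an electron if $n_x=0$, and the pseudospin of a hole if $n_x=1$. Let $\chi_{xy}$ exchange the isospins at $x$ and $y$. After a change of sign of $f_x$ on one sublattice, their Hamiltonian is

$$
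H=t(D-4N_h)+JW, \tag{1}
$$

$$
D=\sum_{\langle x,y\rangle}\big[n_x+n_y-(f_x^\dagger f_y+f_y^\dagger f_x)\chi_{xy}\big],\qquad
W=\tfrac12\sum_{\langle x,y\rangle}(1-n_x-n_y)(\chi_{xy}-1).
$$

The pseudospin $\vec L=\sum_xn_x\vec Q_x$ is conserved. So is the number $N_\uparrow=L_z+N_h/2$ of holes with pseudospin up, and $H_{tJ}$ is the sector $N_\uparrow=N_h$.

Sutherland argued that additional species of holes never lower the ground-state energy. The authors of Ref. [1] noted that his argument fails beyond one dimension, but that its conclusion is true at $t=0$. They conjectured it for physically acceptable $J/t>0$ in two and more dimensions. Wherever it holds, ground-state properties can be computed with no projection at all.

The statement was later proved for open chains [3]. The same work reports a counterexample in higher dimension for a different model, with only one fermion species. For electrons with spin on large lattices, the missing ingredient is a lower bound on the energy that is sensitive to the number of hole species. Trugman's bound [4] and the sharper hard-core boson bound of Becca *et al.* [5] hold at $J=0$ in every pseudospin sector alike, so they cannot separate the sectors. A free-fermion bound does not apply directly either, because the spins act on the holes as a fluctuating gauge field and can lower their energy [6].

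In this work we obtain such a bound and use it to disprove the conjecture. Let $E_0$ be the lowest eigenvalue of the undoped operator $W_0=\frac12\sum_{\langle x,y\rangle}(\chi_{xy}-1)$, and let $\epsilon=-\lim E_0/M\ge1$. Let $\Delta(p)$ be the lowest energy of $H$ with $N_\uparrow=pN_h$, measured from $JE_0-4tN_h$. Thus $\Delta(1)$ belongs to the $t$-$J$ model, while $\Delta=\min_p\Delta(p)$ belongs to the extended model. Define

$$
\Gamma(g)=\min_{0<V\le M}\Big[\frac{g\,tN_h^2}{V}+\epsilon JV\Big]. \tag{2}
$$

This has the form of the estimate of Emery, Kivelson and Lin [7], in which a Fermi gas of holes fills a ferromagnetic region of area $V$. We write $o(1)$ for quantities that vanish when $N_h\to\infty$, $\delta\to0$ and $J/t\to0$, at arbitrary relative rates. Our main result is the following.

*Uniformly for $\frac12\le p\le1$,*

$$
\Delta(p)\ge[1-o(1)]\,\Gamma\Big(\frac{32\pi}{27}p^2\Big),\qquad \Delta\le[1+o(1)]\,\Gamma(\pi). \tag{3}
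$$

*Consequently there are positive constants $N_0,\delta_0,j_0$ such that, whenever $N_0\le N_h\le\delta_0M$ and $0\le J\le j_0t$,*

$$
\Delta(1)-\Delta\ \ge\ 0.08\,N_h\max\{\pi t\delta,\ 2\sqrt{\pi\epsilon tJ}\,\}, \tag{4}
$$

*and every ground state of $H$ has total pseudospin $L<0.42\,N_h$.*

To deduce the consequences, note that the minimizer in (2) is $V=\min\{M,\,N_h\sqrt{gt/\epsilon J}\}$. It follows that $\Gamma(g)/\sqrt g$ is nondecreasing. Since $\sqrt{32/27}>1.08$ and $\Gamma(\pi)\ge N_h\max\{\pi t\delta,2\sqrt{\pi\epsilon tJ}\}$, Eq. (3) gives (4). A ground-state multiplet has a member with $p=\frac12+L/N_h$. For this member (3) forces $p\le\sqrt{27/32}+o(1)$, and $\sqrt{27/32}<0.92$.

We also note that

$$
V/N_h\to\infty,\qquad V/(N_hM)\to0. \tag{5}
$$

The spacing between holes is therefore large compared with the lattice constant and small compared with the lattice.

We begin with the lower bound in (3). The strategy is familiar from kinetic energy inequalities for fermions [8]: smoothing changes a state of low energy only slightly, while the Pauli principle limits the norm of the smoothed state. Here the smoothing must drag the spins along, and the Pauli principle has to be recovered in their presence.

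Let $\psi$ be a normalized state with $N_\uparrow=pN_h$, and let $q_x=|\!\uparrow\rangle\langle\uparrow\!|_x$. Consider the family of vectors $u=(u_x)$, where

$$
u_x=q_xf_x\psi,\qquad \|u\|^2=\sum_x\|u_x\|^2=N_\uparrow .
$$

On such families define unitary operators $T_1,T_2$ by $(T_\mu u)_{x+e_\mu}=\chi_{x,x+e_\mu}u_x$, and put $D_\mu=2-T_\mu-T_\mu^\dagger$. Since $\chi_{xy}q_x=q_y\chi_{xy}$,

$$
\langle u,(D_1+D_2)u\rangle=\sum_{\langle x,y\rangle}\|q_y(\chi_{xy}f_x-f_y)\psi\|^2\le\langle D\rangle . \tag{6}
$$

For a set $\Omega$ of sites, let $P[\Omega]$ project onto isospin states that are symmetric under all permutations of $\Omega$. This projector decreases as $\Omega$ grows. Let $\Lambda_m(x)$ be the square of side $2m+1$ centered at $x$. Fix a large integer $k$ and set

$$
F_x=\frac1k\sum_{m=k+1}^{2k}P[\Lambda_m(x)\setminus x],\qquad
\bar F_x=\frac1k\sum_{m=k+1}^{2k}P[\Lambda_m(x)],\qquad (Fu)_x=F_xu_x .
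$$

The average over $m$ makes these operators insensitive to small displacements of the spins. Indeed, monotonicity of $P$ and a telescoping sum give

$$
\Lambda_{m-4}(x)\subset\Omega_m\subset\Lambda_{m+4}(x)\ \text{ for all }m
\quad\Longrightarrow\quad
\Big\|\frac1k\sum_{m=k+1}^{2k}P[\Omega_m]-\bar F_x\Big\|\le\frac4k . \tag{7}
$$

Our first step is a local version of the connectivity argument behind Nagaoka's theorem [9].

*(A) There is a constant $C_k$, depending only on $k$, such that $\|(1-F)u\|^2\le C_k\langle D\rangle$.*

Suppose that the form $\sum\|\chi_{yz}u_y-u_z\|^2$, summed over the bonds of $\Lambda=\Lambda_{2k}(x)$, vanishes on some family $u$. Going around a plaquette shows that $u_y$ is invariant under a cyclic permutation of the three other corners. A state of three spins $\frac12$ with this invariance is fully symmetric.

Now take a bond $b$ of $\Lambda\setminus x$, and a corner $y\notin b$ of a plaquette of $\Lambda$ containing $b$. Then $\chi_bu_y=u_y$. We can join $y$ to $x$ inside $\Lambda$ without touching the endpoints of $b$, so also $\chi_bu_x=u_x$. These bonds generate all permutations of $\Lambda\setminus x$, and hence $(1-F_x)u_x=0$.

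Both this form and $\|(1-F_x)u_x\|^2$ are given by finite nonnegative matrices that depend only on $k$. The inclusion of their kernels implies that the second is at most a constant times the first. Summing over $x$ and using (6) proves (A).

Next we define the smoothing. For $\lambda>0$ we have $e^{-\lambda D_\mu}=\sum_a\phi_aT_\mu^a$, where $\phi_a=e^{-2\lambda}I_a(2\lambda)$ is a probability distribution on the integers with variance $2\lambda$. As $\lambda\to\infty$,

$$
\max_a\phi_a=O(\lambda^{-1/2}),\qquad \sum_a\phi_a^2\sim(8\pi\lambda)^{-1/2}. \tag{8}
$$

Put $\beta=k^{-1/3}$ and $\ell=\sqrt\lambda/\beta$, and define

$$
\phi(T)=\sum_{|a|\le\ell}\phi_aT^a,\qquad G=F\,\phi(T_1)\,F\,\phi(T_2).
$$

From now on $C$ denotes numerical constants. We assume that $\lambda$ and $M/\lambda$ exceed thresholds depending only on $k$.

*(B) The smoothed family satisfies* ${\rm Re}\langle u,Gu\rangle\ge N_\uparrow-(1+\beta)\lambda\langle D\rangle-C\beta N_h$.

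Let $\eta_\mu=1-e^{-\lambda D_\mu}$. By Chebyshev's inequality, replacing each $\phi(T_\mu)$ by $1-\eta_\mu$ changes $G$ by at most $4\beta^2$ in norm. Expand $\langle Fu,(1-\eta_1)F(1-\eta_2)u\rangle$, and use (A) four times to replace $Fu$ by $u$. The result is

$$
N_\uparrow-\langle u,\eta_1u\rangle-\langle u,\eta_2u\rangle+\langle\eta_1u,F\eta_2u\rangle ,
$$

with an error of at most $4(C_kN_\uparrow\langle D\rangle)^{1/2}\le\beta N_h+\beta\lambda\langle D\rangle$. The last term has modulus at most $\frac12\langle u,(\eta_1^2+\eta_2^2)u\rangle$. Since $\eta_\mu+\frac12\eta_\mu^2\le-\ln(1-\eta_\mu)=\lambda D_\mu$, Eq. (6) gives (B).

Let $\Theta_x$ project onto configurations with at least one hole within distance $\ell$ of $x$ in both coordinates. We measure the ferromagnetic area near the holes by

$$
\mathcal V=\sum_x\langle P[\Lambda_k(x)]\,\Theta_x\rangle .
$$

Clearly $\mathcal V\le M$, and

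$$
\mathcal V\le\sum_x\langle\Theta_x\rangle,\qquad \sum_x\Theta_x\le 9\lambda N_h/\beta^2 . \tag{9}
$$

The central step is the following Pauli inequality.

*(C) Whatever the state of the spins and of the other species of holes,*

$$
\|Gu\|^2\le\frac{\mathcal V}{8\pi\lambda}+C\beta N_h . \tag{10}
$$

Let $U(\pi)$ move the isospin at each site $y$ to $\pi(y)$. For a straight segment from $z$ to $w$, let $U_{z\to w}$ be the ordered product of the $\chi$'s along it. This carries the isospin at $z$ to $w$ and shifts the others on the segment back by one step. Note that $U_{z\to w}^\dagger=U_{w\to z}$.

Fix $x$. For $|a|,|b|\le\ell$ write $w=x-ae_1$ and $z=w-be_2$, and set

$$
\Phi_z=\phi_a\phi_b,\qquad K_z=U_{w\to x}F_wU_{z\to w}.
$$

Then $(Gu)_x=F_x\sum_z\Phi_zK_zq_zf_z\psi$. The operators $K_z$ commute with the fermions and satisfy $K_zq_z=q_xK_z$. Using primes for a second path, we get

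$$
\|(Gu)_x\|^2=\sum_{z,z'}\Phi_z\Phi_{z'}\langle f_{z'}\psi,\,O_1q_zf_z\psi\rangle,\qquad O_1=K_{z'}^\dagger F_x^2K_z . \tag{11}
$$

We compare this with the nonnegative operator $\sum_\sigma X_\sigma X_\sigma^\dagger$, where

$$
X_\sigma=\bar F_x\sum_z\Phi_zK_z\,|\sigma\rangle\langle\uparrow\!|_z\,f_z .
$$

Its terms with $z=z'$ are at most $\Phi_z^2\bar F_x^2\le\Phi_z^2P[\Lambda_k(x)]$. For $z\ne z'$ we have $f_zf_{z'}^\dagger=-f_{z'}^\dagger f_z$ and $\sum_\sigma|\sigma\rangle\langle\uparrow\!|_z\,|\!\uparrow\rangle\langle\sigma|_{z'}=\chi_{zz'}q_z$. Take the expectation in $\Theta_x\psi$ and use $f_z\Theta_x=f_z$. Positivity gives

$$
\sum_{z\ne z'}\Phi_z\Phi_{z'}\langle f_{z'}\psi,\,\bar F_xK_z\chi_{zz'}q_zK_{z'}^\dagger\bar F_x\,f_z\psi\rangle
\le\Big(\sum_a\phi_a^2\Big)^2\langle P[\Lambda_k(x)]\Theta_x\rangle . \tag{12}
$$

Call the pair $(z,z')$ generic if $|a|,|a'|,|a-a'|,|b|,|b'|$ all exceed $10k$. For a generic pair $q_z$ commutes with $K_{z'}^\dagger\bar F_x$, so the isospin operator in (12) is $O_2q_z$, with $O_2=\bar F_xK_z\chi_{zz'}K_{z'}^\dagger\bar F_x$. We claim that

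$$
\|O_1-O_2\|\le C/k\qquad\text{for generic pairs.} \tag{13}
$$

Written out, the two operators are

$$
\begin{aligned}
O_1&=U_{w'\to z'}F_{w'}U_{x\to w'}\,F_x^2\,U_{w\to x}F_wU_{z\to w},\\
O_2&=\bar F_x\,U_{w\to x}F_wU_{z\to w}\,\chi_{zz'}\,U_{w'\to z'}F_{w'}U_{x\to w'}\,\bar F_x .
\end{aligned}
$$

Move all permutations to the left using $P[\Omega]U(\pi)=U(\pi)P[\pi^{-1}\Omega]$. Each symmetrizer then acts on the initial positions of the isospins that it symmetrized.

In $O_1$, one isospin travels along $z\to w\to x\to w'\to z'$. Whenever a factor $F_c$ acts, this isospin sits at the excluded center $c$, far from its starting point. Every other isospin has moved by at most four steps. The sets of initial positions therefore satisfy the hypothesis of (7).

In $O_2$, the traveling isospin follows $x\to w'\to z'\to z\to w\to x$. It sits at the excluded center when $F_{w'}$ and $F_w$ act, and it is at $x$ when either $\bar F_x$ acts. The isospin initially at $z$ jumps to $z'$, and both sites are far from all three centers. Every other isospin moves by at most four steps, so (7) applies again.

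The squares around $x,w,w'$ are disjoint, so their symmetrizers commute. We conclude that

$$
O_i=U(\pi_i)\,\bar F_{w'}\bar F_x^2\bar F_w+O(1/k),\qquad i=1,2,
$$

where $\pi_i$ is the product of the permutations in $O_i$.

The paths from $z$ and $z'$ to $x$ merge at a point $c$, which is one of $x,w,w'$. Let $y_0=z,\dots,y_j=c,\dots,y_n=z'$ be the resulting path from $z$ to $z'$. The shifts along the common part, from $c$ to $x$, cancel in both products. What remains of $\pi_1$ is the cycle $y_0\mapsto y_n$, $y_i\mapsto y_{i-1}$ for $i\ge1$. The permutation $\pi_2$ is the same cycle with $y_j$ left out: it fixes $y_j$ and sends $y_{j+1}$ to $y_{j-1}$. Hence

$$
U(\pi_2)=U(\pi_1)\,\chi_{y_jy_{j+1}} .
$$

The extra exchange is absorbed by $\bar F_c$, which proves (13).

By (8), the nongeneric pairs, including $z=z'$, have total weight at most $Ck/\sqrt\lambda$. All isospin operators in (11) and (12) have norm at most one. For fixed $a,b,a',b'$, the Schwarz inequality gives $\sum_x\|f_z\psi\|\,\|f_{z'}\psi\|\le N_h$. After summation over $x$, Eq. (11) and the left side of (12) therefore differ by at most $C(k^{-1}+k/\sqrt\lambda)N_h$. Equations (8) and (9) now give (10).

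It remains to show that ferromagnetic area costs exchange energy.

*(D) The exchange energy satisfies* $\langle W\rangle\ge E_0+\epsilon\mathcal V-C\beta\lambda N_h$.

Let $E_\square(h)$ be the lowest eigenvalue of $W_0$ on an open square of side $h$. Every bond term lies between $-1$ and $0$, so tiling a large lattice with such squares gives

$$
-\epsilon h^2\le E_\square(h)\le-\epsilon h^2+2h . \tag{14}
$$

The operators $W$ and $\Theta_x$ conserve the positions of the holes, so we may fix these positions. Bond by bond, $W\ge W_0$.

Lay down a grid of $\lfloor\sqrt M/h\rfloor^2$ disjoint squares of side $h=2k+1$. Select the $n$ squares whose centers have $\Theta_x=1$, and let $E_{\rm rest}$ be the lowest eigenvalue of $W_0$ on the remaining sites. A product trial state gives $E_0\le E_{\rm rest}+nE_\square(h)$. On a selected square $\Lambda$, the exchange operator is at least $E_\square(h)(1-P[\Lambda])$. Cutting at most $4hn$ bonds and using (14), we obtain

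$$
W_0\ge E_0+\sum_{\rm selected}\big(\epsilon h^2P[\Lambda]-6h\big).
$$

Now average over all translations of the grid. Each site is a center with frequency $h^{-2}[1-O(h/\sqrt M)]$, so

$$
W_0\ge E_0+\epsilon\sum_xP[\Lambda_k(x)]\Theta_x-\frac Ck\sum_x\Theta_x .
$$

Together with (9) and $k=\beta^{-3}$, this proves (D).

We can now assemble the lower bound. Combine (B) and (C) through the inequality ${\rm Re}\langle u,Gu\rangle\le\frac13N_\uparrow+\frac34\|Gu\|^2$. The factor $1+\beta$ can be absorbed in the error, because $\langle D\rangle\ge0$ and the resulting lower bound on $(1+\beta)\lambda\langle D\rangle$ is at most $N_h$. Thus

$$
\langle D\rangle\ge\frac{2N_\uparrow}{3\lambda}-\frac{3\mathcal V}{32\pi\lambda^2}-\frac{C\beta N_h}{\lambda}. \tag{15}
$$

Let $g=32\pi p^2/27$, let $V$ be the minimizer in (2), and choose $\lambda=9V/(32\pi N_\uparrow)$. By (5), $\lambda$ and $M/\lambda$ both diverge, as required. Equation (15) and (D) give

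$$
t\langle D\rangle+J(\langle W\rangle-E_0)\ge\frac{2gtN_h^2}{V}-\Big(\frac{gtN_h^2}{V^2}-\epsilon J\Big)\mathcal V-C\beta\,\Gamma(g).
$$

The bracket is nonnegative, and it vanishes unless $V=M$. Since $\mathcal V\le M$, we may replace $\mathcal V$ by $V$. The right side then equals $(1-C\beta)\Gamma(g)$. As $k$ is arbitrary, the lower bound in (3) follows.

For the upper bound we use both species of holes. The trial state follows the construction for the dilute Fermi gas in Ref. [10]. Let $V$ be the minimizer for $g=\pi$, and fix an integer $\nu$ and a small $\gamma>0$. Take $N_c=\lceil N_h/2\nu\rceil$ disjoint square cells of side

$$
r=\big\lfloor(1-\gamma)(2\nu V/N_h)^{1/2}\big\rfloor .
$$

By (5), $r\to\infty$ and the cells fit into the lattice. Distribute the holes among the cells, with at most $\nu$ of each species per cell, and give all electrons in the cells spin up. Put the remaining sites in their Heisenberg ground state.

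Cutting out the cells and using (14) gives $E_{\rm rest}\le E_0+N_c(\epsilon r^2+4r)$. The only positive terms of $W$ come from the at most $2N_h$ bonds that join two holes. Hence

$$
\langle W\rangle\le E_0+N_c(\epsilon r^2+4r)+2N_h\le E_0+[1+o(1)]\,\epsilon V . \tag{16}
$$

Within a cell, $D$ is the Dirichlet lattice Laplacian for two species of fermions that cannot share a site. Let $\Psi_0$ be the normalized product of two real Slater determinants built from the lowest sine modes, and let $\mathcal E$ be its eigenvalue without the hard core. To impose the hard core, multiply it by

$$
\mathcal J=\prod_{i,i'}j(x_i-y_{i'}),\qquad j(x)=\min\{1,\ 2\ln(1+|x|)/\ln r\},
$$

where $x_i$ and $y_{i'}$ are the positions of the two species. The eigenvalue equation for $\Psi_0$ gives

$$
\langle\mathcal J\Psi_0,(D-\mathcal E)\mathcal J\Psi_0\rangle=\sum_{\langle R,R'\rangle}\Psi_0(R)\Psi_0(R')\,[\mathcal J(R)-\mathcal J(R')]^2 ,
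$$

where the sum runs over pairs of configurations that differ by one hop.

Every normalized mode is bounded by $2/r$. Also $\sum_x|\nabla j|^2=O(1/\ln r)$, and $j=1$ for $|x|\ge\sqrt r$. At fixed $\nu$, the right side is therefore $O(1/(r^2\ln r))$, and $\|\mathcal J\Psi_0\|^2=1-O(1/r)$.

Counting sine modes gives $\mathcal E\le4\pi\nu^2(1+\gamma)/r^2$ once $\nu$, and then $r$, are large. Summing over the cells,

$$
\langle D\rangle\le[1+C\gamma+o(1)]\,\pi N_h^2/V .
$$

Since $\gamma$ is arbitrary, this and (16) complete the proof of (3).

The constants $\delta_0$ and $j_0$ are small, and we have not evaluated them. It is therefore useful to have an example at the couplings of the copper oxides. We take the smallest cluster used in Ref. [1].

*On the periodic $\sqrt8\times\sqrt8$ cluster with two holes, $H$ has a pseudospin singlet strictly below every state of $H_{tJ}$, for all $0\le J\le0.4\,t$.*

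On this cluster each of the four sites of sublattice $A$ is a neighbor of each of the four sites of $B$. Set $t=1$ and write $H=-X+JW$, where $X$ is the hopping operator.

With all electron spins up and the pseudospins in a singlet, the holes move as two hard-core bosons. A configuration with one hole on each sublattice has six hops. A configuration with both holes on one sublattice has eight. The largest eigenvalue of $X$ is thus $\sqrt{48}$, and its eigenvector has weight $\frac12$ on each type of configuration. In this state

$$
\langle H\rangle=-\sqrt{48}+J/2<-6.728 . \tag{17}
$$

In the physical sector $W\le0$, so it suffices to prove $H+6.72>0$ there at $J=0.4$. Fix the total spin $S$ and write $\psi=\psi_1+\psi_A+\psi_B$. Here $\psi_1$ has one hole on each sublattice, while $\psi_A$ and $\psi_B$ have both holes on $A$ and on $B$, respectively. Put $\psi_2=\psi_A+\psi_B$, and let $\zeta=\vec S_A\cdot\vec S_B$ be the product of the electron spins of the two sublattices.

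On $\psi_1$ we have $W=\zeta-\frac94\ge\frac12S(S+1)-6$. On $\psi_2$ we have $W=\zeta-2$. Therefore

$$
\langle H+6.72\rangle\ge\alpha\|\psi_1\|^2-2\|\psi_1\|\,\|X\psi_2\|+\langle\psi_2,(5.92+0.4\zeta)\psi_2\rangle, \tag{18}
$$

with $\alpha=4.32$ for every $S$, and $\alpha=5.52$ for $S\ge2$.

To bound $X\psi_A$, let $A_\sigma=\sum_{x\in A}|\sigma\rangle\langle\uparrow\!|_xf_x$, and define $B_\sigma$ likewise. Then $X\psi_A=\sum_\sigma B_\sigma^\dagger A_\sigma\psi_A$. On states with both holes on $A$,

$$
\{A_{\sigma'}^\dagger,A_\sigma\}=2\delta_{\sigma\sigma'}+\sum_{x\in A}(1-n_x)|\sigma\rangle\langle\sigma'|_x .
$$

When $B$ has no holes, $B_{\sigma'}B_\sigma^\dagger=\sum_{x\in B}|\sigma'\rangle\langle\sigma|_x$. These two relations give

$$
\|X\psi_A\|^2=\langle\psi_A,(12+2\zeta)\psi_A\rangle-\langle\xi,(2+2\vec s\cdot\vec S_B)\,\xi\rangle,
\qquad \xi=\sum_\sigma|\sigma\rangle\otimes A_\sigma^\dagger\psi_A , \tag{19}
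$$

where $\vec s$ is an auxiliary spin $\frac12$. The operator $2+2\vec s\cdot\vec S_B$ is nonnegative for $S_B\le1$, and at least $-1$ for $S_B=2$. The anticommutator also gives $\|\xi\|^2\le6\|\psi_A\|^2$. The same statements hold with $A$ and $B$ exchanged.

Averaging over all permutations of the sites of $B$, acting on both fermions and isospins, defines a projector that commutes with $H$. The same is true for $A$. We treat the sectors of these two projectors separately.

In the sector invariant under the permutations of $B$ we have $\psi_B=0$, since exchanging two physical holes gives a minus sign. The case of $A$ is the same. In the sector annihilated by both projectors, a sublattice without holes has spin at most one, and we use $\|X\psi_2\|^2\le2\|X\psi_A\|^2+2\|X\psi_B\|^2$. In each case (19) gives $\|X\psi_2\|^2\le\langle\psi_2,y(\zeta)\psi_2\rangle$, with $y$ listed in Table I. In every row $y(\zeta)<\alpha(5.92+0.4\zeta)$. The right side of (18) is therefore positive, and comparison with (17) proves the claim.

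*TABLE I. Bounds for the physical two-hole states of the eight-site cluster at $J/t=0.4$.*

| Sector | Range of $\zeta$ | $y(\zeta)$ | $\alpha(5.92+0.4\zeta)$ |
|---|---|---|---|
| Invariant on $A$ or on $B$ | $\zeta\le2$ | $18+2\zeta$ | $25.5744+1.728\zeta$ |
| Neither, $S\le1$ | $\zeta\le0$ | $24+4\zeta$ | $25.5744+1.728\zeta$ |
| Neither, $S\ge2$ | $\zeta\le1$ | $24+4\zeta$ | $32.6784+2.208\zeta$ |

This range of $J/t$ is specific to the cluster. For two holes, the singlet sector of $H$ is the bosonic $t$-$J$ model with an added repulsion $J$ between neighboring holes. The 16-site data of Ref. [5] put the bosonic model below the fermionic one at $J/t=0.1$, but above it from $0.2$ to $0.5$.

The isospin of the hole also matters in the large-spin Hamiltonian of Ref. [1]. There $\chi_{xy}$ is replaced by $\vec Q_x\cdot\vec Q_y/2s^2+\frac12$, and the pseudospin is no longer conserved. Start from the Néel product state and rotate the isospin at one site by an angle $\theta$. Give a single hole the amplitude $\cos\varphi$ on that site and $\frac12\sin\varphi$ on each of its four neighbors. For every $s$, the mean energy relative to $\theta=0$ is

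$$
\sin^2(\theta/2)\,\big[-2t\sin2\varphi+\tfrac32J\sin^2\varphi\big].
$$

For any $t>0$ this is negative at small positive $\varphi$, and it is of order $s^0$. The Néel configuration is therefore not a classical minimum once the hole can move, unless the isospin of the hole is constrained.

In conclusion, the projection onto maximal pseudospin cannot in general be dropped in two dimensions. In the region covered by (4), more than 8% of the holes belong to the second species in every ground state, whatever the quantization axis. We do not expect the constant $32\pi/27$ to be optimal. The free-fermion value $2\pi$ in its place would imply $L/N_h\to0$. Our bounds do not decide the conjecture on large lattices near $J/t=0.3$.

---

[1] A. Angelucci, S. Sorella and D. Poilblanc, *Large physical spin approach for strongly correlated electrons*, arXiv preprint (June 1994).

[2] B. Sutherland, Phys. Rev. B **12**, 3795 (1975).

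[3] A. Angelucci and S. Sorella, *Some exact results for the multicomponent t-J model*, arXiv:cond-mat/9609107. For the counterexample they refer to their Phys. Rev. Lett. **76**, 4289 (1996).

[4] S. A. Trugman, Phys. Rev. B **42**, 6612 (1990).

[5] F. Becca, L. Capriotti, S. Sorella and A. Parola, *Exact bounds on the ground-state energy of the infinite-U Hubbard model*, arXiv:cond-mat/0009359.

[6] B. Douçot and X. G. Wen, Phys. Rev. B **40**, 2719 (1989).

[7] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[8] P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983); M. Rumin, Duke Math. J. **160**, 567 (2011). For lattice fermions in a classical background, see J. K. Freericks, E. H. Lieb and D. Ueltschi, arXiv:cond-mat/0110251.

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); E. Bobrow, K. Stubis and Y. Li, Phys. Rev. B **98**, 180101 (2018).

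[10] E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).
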